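\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assumption}[thm]{Assumption}

\begin{document}

\title{Multiclass many-server queues in the Halfin--Whitt regime.\\
A short proof of the Gamarnik--Stolyar bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a Markovian queue in which several classes of possibly impatient customers, with total
offered load $r$, share $r+a\sqrt r$ servers under an arbitrary non-idling policy. Gamarnik and
Stolyar proved that the diffusion-scaled stationary distributions have uniformly bounded
exponential moments. We give a short proof of their theorem in its full generality, using two
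explicit test functions on which the generator can be evaluated exactly. No coupling, cut-off
function or Taylor expansion is needed. The same two functions give their sub-Gaussian bounds for
weak limits. Separately, we show by an example that their bound on the negative parts does not
extend to all exponents, contrary to their conjecture.
\end{abstract}

\section{Introduction}
\label{section:intro}

A many-server queue is in the Halfin--Whitt regime \cite{HW} when its spare capacity is of the
order of the square root of its load $r$. To justify a diffusion approximation of its steady state,
one has to know that the stationary fluctuations are also of order $\sqrt r$. For a single class of
customers such bounds can be found in \cite{HW,GM,GG}.

With several classes, the total service rate depends on which customers the policy chooses to
serve. Gamarnik and Stolyar \cite{GS} showed that exponential bounds on the scale $\sqrt r$
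nevertheless hold for every non-idling policy. Their proof uses two couplings, one with an
infinite-server system and one with a system having smaller abandonment rates. It then applies
Taylor expansions to three functions of the workload: one for the upper tail, one for the lower
tail, and one for the sub-Gaussian bound.

The simplest earlier proof known to us is that of Arapostathis, Hmedi and Pang \cite{AHP}; see
\cite{HAP} for networks. They construct a Lyapunov function from a workload term and an idleness
term, smoothed by a $C^2$ cut-off function and balanced by two parameters. Its drift is estimated
on cones for the limiting diffusion, with a separate analysis of the classes whose abandonment
rate exceeds their service rate. The estimates are then transferred to the queue by means of a
truncated drift. That approach also yields exponential ergodicity and covers renewal arrivals,
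which we do not consider.

In this paper we work directly with the queue, and the proof consists of two calculations. Let
$\hat Z_i$ and $\hat Q_i$ be the diffusion-scaled numbers of class $i$ customers in the system and
in the queue, and let $\mu_i$, $\nu_i$ and $\rho_i$ be the service rate, abandonment rate and share
of the load of this class. For the upper tail we use the product
\[
F=\prod_i\bigl(\eps+e^{t_i\hat Z_i}\bigr),\qquad t_i\approx\theta/\mu_i .
\]
Its drift is given by an exact formula. Since $F$ increases in every coordinate, abandonments only
help and can be dropped from that formula, and no information on the lower tail is required. For
the lower tail we apply the generator to $e^{-\theta\hat Z_i}$, and convexity of the exponential
gives
\[
\E e^{-\theta\hat Z_i}\le e^{\rho_i\theta^2}\,\E e^{\theta(\nu_i/\mu_i-1)\hat Q_i}.
\]
This single inequality accounts for all the lower-tail statements of \cite{GS}.

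Several ingredients are borrowed. The workload weights $1/\mu_i$ are those of \cite{GS}. The idea
of exponentiating a smoothed version of $\sum_i\hat Z_i^+/\mu_i$ is from \cite{AHP}, and our use of
the non-idling condition is close to that in their Lemma~2.1. Evaluating a queueing generator
exactly on exponentials, or on sums of them, is a familiar technique \cite{BDM,IT,WM}, and the
passage from drift inequalities to stationary moments is standard \cite{MT,GZ}. The simplification
comes from the product form of $F$ and from the last displayed inequality, which together allow
the two tails to be treated one after the other.

Section~\ref{section:model} gives the model and the statements, and Section~\ref{section:key}
contains the two calculations. The exponential bounds are deduced in Section~\ref{section:exp} and
the sub-Gaussian bounds in Section~\ref{section:gauss}. Section~\ref{section:example}, on which
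nothing else depends, gives the counterexample to the conjecture of \cite{GS}.

As for notation, $x^+=\max(x,0)$ and $x^-=\max(-x,0)$, the set of non-negative integers is $\Z_+$,
and $\mathbf e_i$ is the $i$-th coordinate vector. Sums and products over $i$ run over all classes.

\section{Model and results}
\label{section:model}

Fix a set $I$ of $n<\infty$ classes and a number $a>0$. For $r=1,2,\dots$, the $r$-th system has
$N^r=\lceil r+a\sqrt r\,\rceil$ servers. Class $i$ customers arrive at rate $\lambda_ir$. Each of
them leaves at rate $\mu_i>0$ while in service and at rate $\nu_i\ge0$ while waiting. The loads
$\rho_i=\lambda_i/\mu_i$ satisfy $\sum_i\rho_i=1$. We put
\[
\mu_{\min}=\min_i\mu_i,\qquad \mu_{\max}=\max_i\mu_i,\qquad
m=\sum_i\mu_i,\qquad \sigma=\sum_i\rho_i/\mu_i .
\]
There are $Z_i^r$ class $i$ customers in the system, of whom $\Psi_i^r$ are in service and
$Q_i^r=Z_i^r-\Psi_i^r$ are waiting. Let $Z^r=\sum_iZ_i^r$. The admissible policies are those of
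\cite[Assumption~1]{GS}. They may depend on $r$, and they include FIFO as well as preemptive and
non-preemptive priorities.

\begin{assumption}
\label{assumption:basic}
The $r$-th system is an irreducible continuous-time Markov chain $X^r(t)$ on a countable set, such
that:
\begin{enumerate}
\item The vector $(Z_i^r,\Psi_i^r)_{i\in I}\in\Z_+^{2n}$ is a finite-to-one function of the state,
and $\Psi_i^r\le Z_i^r$.
\item The policy is non-idling: $\sum_i\Psi_i^r=\min\{N^r,Z^r\}$.
\item From every state, the vector $(Z_j^r)_{j\in I}$ jumps by $\mathbf e_i$ at total rate
$\lambda_ir$ and by $-\mathbf e_i$ at total rate $\mu_i\Psi_i^r+\nu_iQ_i^r$. All other transitions
leave this vector unchanged.
\end{enumerate}
\end{assumption}

Each set $\{Z^r\le k\}$ is finite and $Z^r$ jumps up at a constant rate, so the chain does not
explode. If $\xi(x,y)$ are the transition rates and $F$ is any function of the state, we write
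$AF(x)=\sum_y\xi(x,y)(F(y)-F(x))$, a finite sum. We have $A(\sum_iZ_i^r/\mu_i)\le-a\sqrt r$ on
$\{Z^r\ge N^r\}$, so by Foster's criterion there is a unique stationary distribution. Stationary
variables carry the argument $\infty$. The scaled variables are
\[
\hat Z_i^r=\frac{Z_i^r-\rho_ir}{\sqrt r},\qquad
\hat\Psi_i^r=\frac{\Psi_i^r-\rho_ir}{\sqrt r},\qquad
\hat Q_i^r=\frac{Q_i^r}{\sqrt r},\qquad
\hat Z^r=\sum_i\hat Z_i^r,\qquad
S^r_\pm=\sum_i(\hat Z_i^r)^\pm .
\]

The main result is Theorem~2 of \cite{GS}.

\begin{thm}
\label{thm:exp}
Let Assumption~\ref{assumption:basic} hold.
\begin{enumerate}
\item[(i)] If $\nu_i\le\mu_i$ for all $i$, then
$\limsup_{r\to\infty}\E\exp(\theta S_-^r(\infty))<\infty$ for all $\theta>0$.
\item[(ii)] For some $\bar\theta>0$ and all $\theta\in[0,\bar\theta]$,
$\limsup_{r\to\infty}\E\exp(\theta S_+^r(\infty))<\infty$.
\item[(iii)] For some $\bar\theta'>0$ and all $\theta\in[0,\bar\theta']$,
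$\limsup_{r\to\infty}\E\exp(\theta S_-^r(\infty))<\infty$.
\item[(iv)] The random variables $\hat Z^r(\infty)$, $r\ge1$, form a tight family.
\end{enumerate}
\end{thm}

None of our constants depends on the policy. We obtain (ii) in the explicit form
\begin{equation}
\label{eq:explicit}
\limsup_{r\to\infty}\E\exp\Bigl(\theta\sum_i(\hat Z_i^r(\infty))^+/\mu_i\Bigr)<\infty
\qquad\text{for }0<\theta<a/\sigma .
\end{equation}
The threshold $a/\sigma$ cannot be raised in general: for one class without abandonment it equals
$a\mu_1$, and $Z^r(\infty)$ has a geometric tail with ratio $r/N^r$.

Gamarnik and Stolyar conjectured that (iii) holds for every $\theta$, and the question was left
open in \cite{AHP}. In fact the restriction on $\theta$ is needed.

\begin{prop}
\label{prop:example}
There is a two-class system satisfying Assumption~\ref{assumption:basic} in which
$\E\exp(\theta S_-^r(\infty))\to\infty$ as $r\to\infty$ for all large enough $\theta$.
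\end{prop}

Our calculations also give the second result of Gamarnik and Stolyar \cite[Theorem~4]{GS}.

\begin{thm}
\label{thm:gauss}
Let Assumption~\ref{assumption:basic} hold, and let $Y$ be the limit in distribution of a
subsequence of $\hat Z^r(\infty)$.
\begin{enumerate}
\item[(i)] If $\nu_i\le\mu_i$ for all $i$, then $\E\exp(\theta(Y^-)^2)<\infty$ for all small enough
$\theta>0$.
\item[(ii)] If $\nu_i>0$ for all $i$, then $\E\exp(\theta(Y^+)^2)<\infty$ for all small enough
$\theta>0$.
\end{enumerate}
\end{thm}

\section{Key bounds}
\label{section:key}

We now omit the superscript $r$ and the argument $\infty$. Thus $\hat Z_i$, $S_\pm$, etc.\ are
functions of the state, and $\E$ is the stationary expectation. The first part of the next lemma is
well known (cf.\ \cite{MT,GZ}). Note that no integrability is assumed.

\begin{lem}
\label{lem:compare}
Let $\gamma>0$, and let $F,G,U,V$ be functions of the state, with $F,G\ge0$.
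\begin{enumerate}
\item[(a)] If $AF\le\gamma(G-F)$, then $\E F\le\E G$.
\item[(b)] If $Ae^U\le\gamma e^U(V-U)$, then $\E e^U\le\E e^V$.
\end{enumerate}
\end{lem}

\begin{proof}
Start the chain at $x$ and apply Dynkin's formula to $e^{\gamma t}F(X(t))$, stopped on leaving the
finite set $\{Z\le j\}$. Letting $j\to\infty$, we get by Fatou's lemma
\[
\E_xF(X(t))\le e^{-\gamma t}F(x)+\int_0^t\gamma e^{-\gamma(t-s)}\,\E_xG(X(s))\,ds .
\]
For $k>0$ this remains true if $F(X(t))$ and $e^{-\gamma t}F(x)$ are replaced by their minima with
$k$. Averaging over the stationary distribution gives
$\E\min\{F,k\}\le\E\min\{e^{-\gamma t}F,k\}+\E G$. Let $t\to\infty$ and then $k\to\infty$ to obtain
(a). Part (b) follows from (a), since $e^U(V-U)\le e^V-e^U$ by convexity.
\end{proof}

Class $i$ customers arrive at rate $\lambda_ir$ and leave at rate
$\lambda_ir+\sqrt r(\mu_i\hat\Psi_i+\nu_i\hat Q_i)$. Hence, for every $t\in\R$,
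\begin{equation}
\label{eq:identity}
Ae^{t\hat Z_i}=\mu_i\sqrt r\,\bigl(1-e^{-t/\sqrt r}\bigr)\,e^{t\hat Z_i}
\Bigl[\rho_i\sqrt r\,\bigl(e^{t/\sqrt r}-1\bigr)-\hat\Psi_i-\frac{\nu_i}{\mu_i}\hat Q_i\Bigr].
\end{equation}
We use this identity first with $t<0$.

\begin{lem}
\label{lem:lower}
For all $r$, $i$ and $\theta>0$,
\[
\E e^{-\theta\hat Z_i}\le e^{\rho_i\theta^2}\,\E e^{\theta(\nu_i/\mu_i-1)\hat Q_i}.
\]
\end{lem}

\begin{proof}
Take $t=-\theta$ in \eqref{eq:identity}. Since $\sqrt r(1-e^{-\theta/\sqrt r})\le\theta$ and
$\hat\Psi_i=\hat Z_i-\hat Q_i$, we get, with
$\gamma=\mu_i\sqrt r(e^{\theta/\sqrt r}-1)/\theta>0$,
\[
Ae^{-\theta\hat Z_i}\le\gamma\,e^{-\theta\hat Z_i}
\bigl[\rho_i\theta^2+\theta(\nu_i/\mu_i-1)\hat Q_i+\theta\hat Z_i\bigr].
\]
Apply Lemma~\ref{lem:compare}(b) with $U=-\theta\hat Z_i$ and
$V=\rho_i\theta^2+\theta(\nu_i/\mu_i-1)\hat Q_i$.
\end{proof}

For the upper tail, let $\theta>0$, $0<\eps\le1$ and $\sqrt r\ge2\theta/\mu_{\min}$. We choose the
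exponents $t_i$ so that the factor in front of \eqref{eq:identity} is the same for all classes, and
define
\[
\mu_i\sqrt r\,\bigl(1-e^{-t_i/\sqrt r}\bigr)=\theta,\qquad
F=\prod_i\bigl(\eps+e^{t_i\hat Z_i}\bigr),\qquad
\sigma_r=\sum_i\frac{\rho_i}{\mu_i-\theta/\sqrt r}.
\]
Then $\sigma_r\to\sigma$ as $r\to\infty$. Also $\theta/\mu_i\le t_i\le2\theta/\mu_i$, because
$u\le-\log(1-u)\le2u$ on $[0,1/2]$. Since $\eps e^{u^+}\le\eps+e^u\le2e^{u^+}$ for all real $u$,
\begin{equation}
\label{eq:size}
\eps^n\exp\Bigl(\theta\sum_i\hat Z_i^+/\mu_i\Bigr)\le F\le2^n\exp\bigl(2\theta S_+/\mu_{\min}\bigr).
\end{equation}
In the next lemma the choice $b=0$ is always allowed, and it is the only one needed for
Theorem~\ref{thm:exp}.

\begin{lem}
\label{lem:upper}
If $b\in[0,1]$ and $\nu_i\ge b\mu_i$ for all $i$, then
\[
\frac{AF}{F}\le\sigma_r\theta^2-b\,(\theta S_+-m/\eps)
-(1-b)\min\{\theta S_+-m/\eps,\ \theta a-\eps m\}.
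\]
\end{lem}

\begin{proof}
Let $p_i=e^{t_i\hat Z_i}/(\eps+e^{t_i\hat Z_i})\in(0,1)$. A transition changes at most one factor of
$F$, so \eqref{eq:identity} gives
\begin{equation}
\label{eq:drift}
\frac{AF}{F}
=\theta\sum_ip_i\Bigl[\frac{\rho_i\theta}{\mu_i-\theta/\sqrt r}-\hat\Psi_i
-\frac{\nu_i}{\mu_i}\hat Q_i\Bigr]
\le\sigma_r\theta^2-\theta\sum_ip_i\bigl[b\hat Z_i+(1-b)\hat\Psi_i\bigr].
\end{equation}
We have $1-p_i\le\eps e^{-t_i\hat Z_i}$ and $p_i\le\eps^{-1}e^{t_i\hat Z_i}$. As $ue^{-u}\le1$ and
$\theta\le\mu_it_i$, it follows that
\[
\theta(1-p_i)\hat Z_i^+\le\eps\mu_i,\qquad \theta p_i\hat Z_i^-\le\mu_i/\eps .
\]
For each $i$ at most one of the two left-hand sides is non-zero, and $\eps\le1/\eps$. Therefore
\begin{equation}
\label{eq:pZ}
\theta\sum_ip_i\hat Z_i
=\theta S_+-\theta\sum_i\bigl[(1-p_i)\hat Z_i^++p_i\hat Z_i^-\bigr]\ge\theta S_+-m/\eps .
\end{equation}
If nobody is waiting, then $\hat\Psi_i=\hat Z_i$, and \eqref{eq:pZ} bounds
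$\theta\sum_ip_i\hat\Psi_i$ as well. Otherwise all servers are busy, so $\sum_i\hat\Psi_i\ge a$, and
from $\hat\Psi_i\le\hat Z_i^+$ we get
\[
\theta\sum_ip_i\hat\Psi_i\ge\theta a-\theta\sum_i(1-p_i)\hat Z_i^+\ge\theta a-\eps m .
\]
Substituting these bounds in \eqref{eq:drift} proves the lemma.
\end{proof}

\section{Proof of Theorem~\ref{thm:exp}}
\label{section:exp}

We start with (ii). Fix $0<\theta<a/\sigma$. Choose $\eps\in(0,1]$ and $\delta>0$ so small that
$\sigma_r\theta^2+\eps m+\delta\le\theta a$ for all large $r$, and put $K=a+m/(\eps\theta)$. Apply
Lemma~\ref{lem:upper} with $b=0$. Where $S_+\ge K$, the minimum in the lemma equals
$\theta a-\eps m$, so $AF+\delta F\le0$. Where $S_+<K$, the minimum is at least $-m/\eps$, so by
\eqref{eq:size}
\[
AF+\delta F\le(\theta a+m/\eps)F\le C,\qquad C=\theta K\,2^ne^{2\theta K/\mu_{\min}} .
\]
Thus $AF\le C-\delta F$ everywhere, and Lemma~\ref{lem:compare}(a) gives $\E F\le C/\delta$ for all
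large $r$. By \eqref{eq:size} this proves \eqref{eq:explicit}, and hence (ii) with any positive
$\bar\theta<a/(\sigma\mu_{\max})$.

For (i) and (iii), let $\kappa=\max_i(\nu_i/\mu_i-1)^+$. The non-idling condition gives
$\hat Q_i\le(\hat Z-a)^+\le S_+$. Moreover
$e^{\theta S_-}\le\max_ie^{n\theta\hat Z_i^-}\le1+\sum_ie^{-n\theta\hat Z_i}$. So by
Lemma~\ref{lem:lower}, for all $r$ and $\theta>0$,
\begin{equation}
\label{eq:minus}
\E e^{\theta S_-}\le1+n\,e^{n^2\theta^2}\,\E e^{n\kappa\theta S_+}.
\end{equation}
If $\kappa=0$, the right-hand side does not depend on $r$. This proves (i), and (iii) in this case.
If $\kappa>0$, then (iii) follows from (ii) with $\bar\theta'=\bar\theta/(n\kappa)$. Finally, (iv)
follows from (ii), (iii) and $|\hat Z|\le S_++S_-$. \qed

\section{Proof of Theorem~\ref{thm:gauss}}
\label{section:gauss}

It is enough to find a constant $C>0$ such that
\begin{equation}
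\label{eq:mgf}
\limsup_{r\to\infty}\E e^{\theta S_\pm}\le Ce^{C\theta^2}\qquad\text{for all }\theta>0,
\end{equation}
with the sign $-$ for (i) and $+$ for (ii). Indeed, $\hat Z^\pm\le S_\pm$, so Fatou's lemma for
convergence in distribution then gives $\E e^{\theta Y^\pm}\le Ce^{C\theta^2}$. Markov's inequality
with $\theta=x/(2C)$ yields $\pr(Y^\pm\ge x)\le Ce^{-x^2/(4C)}$ for $x>0$. Hence
$\E\exp(\theta(Y^\pm)^2)<\infty$ for $\theta<1/(4C)$.

In case (i), the bound \eqref{eq:mgf} follows from \eqref{eq:minus} with $\kappa=0$. In case (ii),
use Lemma~\ref{lem:upper} with $\eps=1$ and $b=\min\{1,\min_i\nu_i/\mu_i\}>0$, and put
$\gamma=b\mu_{\min}/2$. By the upper bound in \eqref{eq:size},
\[
AF\le F\,(\sigma_r\theta^2+m-b\theta S_+)\le\gamma F\,(V-\log F),\qquad
V=n\log2+(\sigma_r\theta^2+m)/\gamma .
\]
The lower bound in \eqref{eq:size} and Lemma~\ref{lem:compare}(b) give
$\E e^{\theta S_+/\mu_{\max}}\le\E F\le e^V$. Letting $r\to\infty$ we obtain \eqref{eq:mgf}. \qed

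\section{Proof of Proposition~\ref{prop:example}}
\label{section:example}

Let $I=\{1,2\}$, $\lambda_1=\lambda_2=1/2$, $\mu_1=\mu_2=1$, $\nu_1=4$ and $\nu_2=0$. Preemptive
priority is given to class $M(t)$, where $M(t)\in\{1,2\}$ switches at rate $1$ regardless of the
rest of the system. The chain $(Z_1,Z_2,M)$ satisfies Assumption~\ref{assumption:basic}. The idea is
that a long class~2 queue builds up while $M=1$. After a switch it pushes class~1 out of service,
and class~1 then abandons quickly.

We generate the service completions from an independent Poisson process $D$ of rate $N$. At each of
its points a server is chosen uniformly, and its customer, if there is one, leaves. Let $r$ be
large and $T=\lceil\sqrt r\,\rceil$, and consider the stationary chain. The constants $c,c'>0$
below do not depend on $r$.

Up- and down-crossings of a level by $Z_1$ occur at equal rates, so
$k\,\pr(Z_1=k)\le(r/2)\,\pr(Z_1=k-1)$. Using this for $k\ge3r/4$ gives
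$\pr(Z_1\ge N)\le3(2/3)^{r/4}$. Let $B$ be the event that $Z_1(t)>N$ for some $t\le T$. On $B$,
either $Z_1(0)>N$ or some class~1 arrival in $[0,T]$ finds $Z_1=N$. Thus
$\pr(B)\le3(1+rT/2)(2/3)^{r/4}$.

Let $H$ be the event that $M=1$ on $[0,T]$ and that, in each of the $T$ unit intervals, the arrivals
outnumber the points of $D$ by at least $5\sqrt r$. By independence and the central limit theorem,
$\pr(H)\ge e^{-c\sqrt r}$. On $H\setminus B$ nobody abandons before time $T$, so $Z(T)\ge5r$. Hence
the set $R=\{Z\ge5r,\ Z_1\le N\}$ has stationary probability at least
$\pr(H)-\pr(B)\ge e^{-c\sqrt r}/2$.

Now start the chain at any state of $R$. Let $H'$ be the event that $M=2$ on $[1,2]$ and that $D$
has at most $5r/2$ points in $[0,2]$. It has probability at least $c'$, and it is independent of the
arrivals and the patience times. On $H'$ we have $Z_2\ge5r/2-N\ge N$ throughout $[0,2]$, so class~1
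receives no service during $[1,2]$. Given $H'$, the process $Z_1$ is therefore an $M/M/\infty$ queue
on $[1,2]$, with arrival rate $r/2$ and departure rate $4$ per customer, and
\[
\E[Z_1(2)\mid H']\le e^{-4}(N+r/2)+r/8\le r/6 .
\]
By Markov's inequality, $\pr(Z_1(2)\le r/3)\ge c'/2$ from every state of $R$. In steady state we
thus have $\pr(\hat Z_1\le-\sqrt r/6)\ge c'e^{-c\sqrt r}/4$. Consequently
$\E e^{\theta S_-}\to\infty$ for every $\theta>6c$. \qed

\end{document}
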